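# How rare is a large number entropy in the MBL phase?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the distribution of the number entropy after a quench from a random product state in the strongly disordered Heisenberg chain. Exact diagonalization suggested a sharp cut-off at $\ln 3$. We prove that the tail is instead an infinite staircase. For $\ln k<s<\ln(k+1)$, the entropy of the time-averaged number distribution exceeds $s$ with probability $W^{-(2k-1)+o(1)}$, where $W$ is the disorder strength. In particular, the tail just above $\ln 3$ has weight $W^{-5+o(1)}$. The result is unconditional at infinite time for each chain length, and uniformly in the length up to any time polynomial in $W$. At infinite time and uniformly in the length, it holds under an l-bit hypothesis, which also makes the distribution converge in the thermodynamic limit.

**Introduction.**—Strong disorder can prevent an interacting chain from thermalizing, a phenomenon known as many-body localization (MBL). One test for the absence of transport is the number entropy, the Shannon entropy of the particle number in half of the chain [1]. Kiefer-Emmanouilidis *et al.* reported that it keeps growing slowly after a quench [2]. Luitz and Bar Lev then computed its saturation value in the random-field Heisenberg chain [3]. At strong disorder they found a distribution that converges with system size and ends sharply at $\ln3$, the value for one particle fluctuating across the cut.

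The meaning of this cut-off was disputed in Ref. [4]. The slow growth has since been attributed to resonances [5] and reproduced in an l-bit model [6]. Short-range resonances were counted in Ref. [7], and Ref. [8] related many-body resonances to the charge that can cross a bond. These studies are numerical or perturbative. Rigorously, strong disorder freezes the dynamics for superpolynomial times [9], and MBL follows from limited level attraction (LLA) in several chains with random couplings [10–12]. These theorems bound rare resonances with unspecified exponents and do not determine the tail of the number entropy.

Here we find the exact exponent of this tail at every height. The upper bound rests on a sharp estimate for resonances of all orders, which needs no assumption on level spacings. The lower bound comes from an explicit cluster.

**Model and method.**—On the sites $-L/2<x\le L/2$, with $L$ even, let

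$$H=\sum_x J_x\,\mathbf S_x\cdot\mathbf S_{x+1}+\sum_x h_xn_x,\qquad n_x=S^z_x+\tfrac12 .$$

The $h_x$ are independent and uniform on $[0,2W]$. Using $[-W,W]$ instead only adds a multiple of the conserved particle number $N$. The $J_x\in[0,1]$ are i.i.d., independent of the fields, and not almost surely zero. The model of Ref. [3] is $J_x=1$.

The initial state $|\sigma\rangle$ is a uniformly random configuration at half filling. Put $N_j=\sum_{x\le j}n_x$, and let $p(n,t)$ be the distribution of $N_0$ at time $t$. Write $S[\cdot]$ for the Shannon entropy and $S_N(t)=S[p(\cdot,t)]$. Let $p^T$ and $S_N^T$ be the averages of $p(\cdot,t)$ and $S_N(t)$ over $[0,T]$. Concavity gives $S_N^T\le S[p^T]$. The sharp cut-off of Ref. [3] was seen in $S[p^\infty]$.

Where stated, we assume the following for all $L$ and all large $W$, with fixed positive constants and $\alpha<1$.

**(H1)** The smallest level spacing $g_I$ of the open chain on an interval $I$ satisfies $\mathbb P(g_I<W\epsilon)\le C_0^{|I|}\epsilon^{\beta}$ for all $\epsilon>0$.

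**(H2)** There is a random set $\mathcal R$ with $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le W^{-c|I|^\alpha}$ for every interval $I$. There is a unitary $U$ with $U^\dagger HU$ diagonal, whose l-bits $\tau_x=U(2S_x^z)U^\dagger$ obey

$$\tau_x=\sum_{I\ni x}O_{x,I},\qquad \sum_{I\ni x}W^{c|I\setminus(\mathcal R\cup\{x\})|}\,\|O_{x,I}\|\le C,$$

with $O_{x,I}$ supported on the interval $I$.

Condition (H1) is LLA. For $J_x$ uniform on $[0,1]$, (H1) implies (H2) by Theorem 1 and Corollary 1 of Ref. [11], applied to $H/W$ with coupling parameter $W^{-1/2}$. For $J_x=1$, both are assumptions.

**Results.**—Probabilities refer to both the disorder and the initial state.

**Theorem 1.** *Let $k\ge1$ be an integer, $\ln k<s<\ln(k+1)$ and $\varepsilon>0$. There are $c,C,T_0>0$ such that, for all large $W$ and $L\ge2k+2$,*

$$c\,W^{-(2k-1)}\le\mathbb P\big(S[p^T]>s\big)\le C\,W^{-(2k-1)+\varepsilon}\tag{1}$$

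*in each of the following settings:*

- *(a) $L$ is fixed and $T_0\le T\le\infty$.*
- *(b) $L$ is arbitrary and $T_0\le T\le W^\gamma$, for any fixed $\gamma$.*
- *(c) $L$ is arbitrary, $T=\infty$, and (H1) and (H2) hold.*

*In (b) and (c), the constants and the threshold for $W$ do not depend on $L$. The upper bound also holds for $\sup_{t\le T}S_N(t)$, even when maximized over $\sigma$.*

*In (a) and (b), moreover, for every $s\ge\ln2$ and $m=\lfloor2e^s\rfloor$, we have $\mathbb P(S_N^T>s)\ge cW^{-(2m-1)}$ once $L\ge2m+2$ and $T,W$ are large.*

**Theorem 2.** *Under (H1) and (H2), at fixed large $W$, $\mathbb E\sup_tS_N(t)$ is bounded uniformly in $L$, and the law of $S[p^\infty]$ converges as $L\to\infty$. The tail of the limit law obeys (1).*

The boundedness is a direct consequence of l-bits, like the bound on energy transport in Ref. [12]. The main new statement is (1).

The exponent counts bonds. An entropy above $\ln k$ needs $k+1$ values of $N_0$, which forces charge to move across all $2k-1$ central bonds. Our first lemma says that each bond costs a factor $1/W$, whatever the order of the resonances involved.

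**Lemma 1.** *Let $N_1,\dots,N_b$ be commuting Hermitian $d\times d$ matrices with integer spectra in $[-d,d]$, and let*

$$H(z)=D+\sum_{j=1}^b(V_j+z_jN_j).$$

*Here $D$ is Hermitian and commutes with all $N_j$. Each $V_j$ is Hermitian, has norm at most $1$, and commutes with $N_i$ for $i\ne j$. Fix $0<\eta<1$. For large $W$, every $z\in[-2W,2W]^b$ outside a set of volume $CW^{2b\eta}$ has an index $j$ with*

$$\sup_t\|N_j(t)-N_j\|\le CW^{-\eta}.$$

*The constant $C$ and the threshold for $W$ depend only on $b,d,\eta$.*

The second lemma shows that $2k$ sites are enough.

**Lemma 2.** *Consider $k$ particles on $2k$ sites with $J_x=1$. There are configurations $\xi_0,\dots,\xi_k$, where $\xi_n$ has $k-n$ particles in the left half, and an orthonormal basis $\psi_0,\dots,\psi_k$ of their span with*

$$|\langle\psi_i|\xi_1\rangle|^2=\frac1{k+1}\quad\text{for all }i.$$

*For every $\zeta>0$, suitable fields give $k+1$ simple eigenvalues $E_i$ whose eigenvectors lie within $\zeta$ of the $\psi_i$. For $k\ge3$, the sums $E_i+E_j$, $i\le j$, can also be made distinct.*

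The third lemma reduces a long chain to the window $w=(-2R,2R]$. Let $H_w$ be the open chain on $w$, and let $Y^w(t)$ denote evolution under $H_w$. Let $\Phi$ and $\Phi_w$ be the infinite-time averages under $H$ and $H_w$. Put $u_j=e^{i\theta N_j}$.

**Lemma 3.** *The following hold uniformly in $L>4R$, $|j|<k$ and $|\theta|\le\pi$, on events that depend only on the disorder.*

*(i) For each $\gamma$ there is an $R$ such that, with probability $1-O(W^{-2k})$, we have $\|u_j(t)-u_j^w(t)\|=O(1/W)$ for all $|t|\le W^\gamma$.*

*(ii) Under (H1) and (H2), for large $W$ and all $R\ge24k$, with probability at least $1-W^{-c_1R^\alpha}$,*

$$\|\Phi u_j-\Phi_wu_j\|\le CRW^{-c_1R},\qquad\|N_0-\Phi N_0\|\le CR^2 .$$

*Here $c_1>0$ and $C$ do not depend on $R$ or $W$.*

The lemmas are proved in the appendices.

*Proof of Theorem 1.* In (a), let $w$ be the whole chain. In (b) and (c), fix $R$ so that Lemma 3 has error $O(1/W)$ and fails with probability $O(W^{-2k})$. The finitely many lengths $L\le4R$ fall under (a).

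*Upper bound.* Change variables in $w$ to the differences $z_j=h_j-h_{j+1}$ and the last field. The field term becomes $\sum_jz_jN_j$ plus a conserved term, with particles counted inside $w$. The law of the new variables is at most $2^{|w|}$ times a product of uniform laws, with $z_j\in[-2W,2W]$.

Condition on everything except the $b=2k-1$ variables $z_j$ with $|j|<k$. Apply Lemma 1 with $V_j$ the hopping on bond $j$ and $\eta\le\varepsilon/2b$. Outside an event of probability $O(W^{-b+\varepsilon})$, some $|j|<k$ satisfies

$$\sup_t\|u_j^w(t)-u_j\|=O(W^{-\eta}).$$

The same bound then holds for $u_j(t)-u_j$ at all $t\le T$. In (b), this follows from Lemma 3(i). In (c), time averaging and Lemma 3(ii) give $\|\Phi u_j-u_j\|=O(W^{-\eta})$, and $\Phi u_j$ is conserved.

By Fourier inversion in $\theta$, $N_j$ keeps its initial value with probability $1-\delta$, where $\delta=O(W^{-\eta})$. The difference $N_0-N_j$ takes only $|j|+1\le k$ values. Hence all $p(\cdot,t)$, and also $p^T$, have mass at least $1-\delta$ on one fixed set of $k$ values.

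The mean of $|n-N_0(\sigma)|$ is at most $M=\sup_{t\le T}\|N_0(t)-N_0\|$. We have $M\le L$ in (a), $M\le W^\gamma$ in (b), and $M=O(R^2)$ in (c). An integer random variable with mean absolute value $a$ has entropy at most $\ln(1+a)+2$. Splitting off the exceptional mass therefore gives

$$S\le\ln k+O\!\left(\delta\ln\frac{2+M}{\delta}\right)<s$$

for large $W$.

*Lower bound.* Let $J_*>0$ lie in the support of the $J_x$. By scaling, Lemma 2 holds for $J_x=J_*$. By continuity, it holds on a compact neighborhood of these couplings and of the $2k-1$ field differences. On the cluster $\mathcal C=(-k,k]$ we require three things.

1. The state $\sigma$ equals $\xi_1$ on $\mathcal C$, with a particle at $-k$ and a hole at $k+1$. This has probability at least $4^{-k-1}$.
2. The couplings and field differences in $\mathcal C$ lie in the above neighborhood, after including the fields $\pm J/2$ exerted by these two neighbors. Also $\mu=h_0\in[W/2,3W/2]$. This has probability at least $cW^{-(2k-1)}$.
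3. We have $\big|\sum_{x\in w\setminus\mathcal C}m_x(h_x-\mu)\big|\ge 3^{-|w|}W/2$ for all nonzero vectors $m$ with entries in $\{0,\pm1\}$. A union bound gives conditional probability at least $1/2$.

On this event, $H_w-\mu N$ equals $\sum_{x\in w\setminus\mathcal C}(h_x-\mu)n_x$ plus a bounded operator. Different configurations outside $\mathcal C$ are separated by energies of order $W$. The compression to the initial one is the cluster Hamiltonian, up to a constant. Perturbation theory thus gives, for large $W$ and all $t$,

$$e^{-iH_wt}|\sigma\rangle=\sum_ie^{-i\tilde E_it}\langle\psi_i|\xi_1\rangle\,\psi_i\otimes\sigma_{\rm out}+O(\zeta),$$

where the differences of the $\tilde E_i$ converge to those of the $E_i$.

After time averaging, each of the $k+1$ values of $N_0$ has probability

$$\sum_i\frac{|\langle\xi_n|\psi_i\rangle|^2}{k+1}=\frac1{k+1},$$

up to errors $O(\zeta)$ and $O(1/T)$. Lemma 3 transfers this to the full chain, and its exceptional probability is negligible against $W^{-(2k-1)}$. Choosing first $\zeta$ small and then $T_0$ large gives $S[p^T]>s$.

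For the last claim, use the cluster with $k=m$. Since the sums $E_i+E_j$ are distinct, the time average of $|\sum_ia_ie^{-i\tilde E_it}|^4$ is at most $2(\sum_i|a_i|^2)^2+O(1/T)$. The time average of $\sum_np(n,t)^2$ is therefore at most $2/(m+1)$, up to arbitrarily small errors. Now use $S_N\ge-\ln\sum_np^2$, Jensen's inequality, and $\ln\frac{m+1}2>s$. ∎

*Proof of Theorem 2.* Lemma 3(ii) gives $\sup_tS_N(t)\le2\ln R+C$ with probability at least $1-W^{-c_1R^\alpha}$. This bounds the mean.

Let $q_L$ be the time-averaged distribution of $N_0-N_0(\sigma)$. Its Fourier transform is $\langle\sigma|u_0^\dagger\Phi u_0|\sigma\rangle$. By Lemma 3(ii), it is close to a quantity that depends only on the disorder and on $\sigma$ inside $w$. The law of $\sigma|_w$ converges as $L\to\infty$. Letting $R$ grow, we can therefore couple any two long chains so that $\|q_L-q_{L'}\|_\infty\to0$ in probability.

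The first absolute moments of the $q_L$ are tight, again by Lemma 3(ii). Entropy is uniformly continuous on distributions with bounded first absolute moment, so the laws of $S[p^\infty]$ converge. Applying (1) at thresholds on either side of $s$ gives the tail of the limit. ∎

**Discussion.**—The distribution of $S[p^\infty]$ has a step at every $\ln k$. Its tail has exponent $1$ below $\ln2$, exponent $3$ between $\ln2$ and $\ln3$, and exponent $5$ between $\ln3$ and $\ln4$. The cut-off of Ref. [3] is the second of infinitely many steps, and already at $L=8$ it is not a strict bound. The saturation value $S_N^\infty$ has no cut-off either.

At $W=10$ the factor $W^{-5}$ is $10^{-5}$, while Ref. [3] used $5\times10^4$ realizations. This suggests why the next step was missed, although our estimates are asymptotic and do not give the prefactor.

Values above $\ln3$ are not by themselves evidence of transport. The lower bound produces them with finite clusters, and under (H1) and (H2) they coexist with a bounded mean.

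We do not prove MBL. Taking $T\to\infty$ before $L\to\infty$ still needs (H1) and (H2). We also leave open whether the factor $W^\varepsilon$ can be removed, and the exact exponents for $S_N^\infty$.

## Appendix A: Probability of resonances across several bonds

We prove Lemma 1 by lowering an energy scale with small rotations, as in Ref. [10]. A submodular function balances the growth of matrix elements against the volume lost at each small denominator. Constants in $\lesssim$ depend only on $b,d,\eta$.

Let $P_\nu$ be the joint spectral projections of the $N_j$, and put $X_v=\sum_\nu P_{\nu+v}XP_\nu$ for $v\in\mathbb Z^b$. For $\Gamma\subset\{1,\dots,b\}$, let $\mathbb R^\Gamma$ be the corresponding coordinate subspace. Set $\lambda_n=W^{1-n\eta}$ and $n_*=\lceil b/\eta\rceil$.

Fix $z$. For $n\le n_*$ we construct sets $\emptyset=B_0\subset B_1\subset\cdots$, subspaces $F_n\supset\mathbb R^{B_n}$, and unitaries $U_n$ such that

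$$U_n^\dagger HU_n=D_n+Y_n,\qquad\|U_n-1\|\lesssim W^{-\eta},\qquad\|(Y_n)_v\|\lesssim\lambda_nW^{-f_n(\operatorname{supp}v)}.\tag{A1}$$

The weights $f_n$ are defined below. The operator $D_n$ commutes with all $N_j$, $j\notin B_n$, and we call their joint eigenvalue the *label*. The operator $Y_n$ has no label-preserving part.

Two distinct labels are *resonant* if their blocks of $D_n$ have eigenvalues within $\lambda_n$ of each other. Let $F_n$ be spanned by $\mathbb R^{B_n}$ and the differences of resonant labels, and put $\rho_n=\dim F_n-|B_n|$. We stop when $\rho_n=0$.

**Weights.** Define

$$r_i(\Gamma)=\dim(F_i\cap\mathbb R^\Gamma)-|B_i|,\qquad\kappa_n(\Gamma)=|\Gamma|-\eta\sum_{i<n}r_i(\Gamma).$$

The dimension formula for sums of subspaces shows that $\kappa_n$ is submodular:

$$\kappa_n(\Gamma\cup\Gamma')+\kappa_n(\Gamma\cap\Gamma')\le\kappa_n(\Gamma)+\kappa_n(\Gamma').$$

For $n\ge1$, let $B_n$ minimize $\kappa_n(\Gamma)-\eta|\Gamma|$ over $\Gamma\supset B_{n-1}$, with a fixed rule for ties. Minimality and the monotonicity of the $r_i$ give

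$$\eta|\Gamma\setminus B_n|\le\kappa_n(\Gamma)-\kappa_n(B_n)\le b\qquad(\Gamma\supset B_n).\tag{A2}$$

Since $r_n(B_n)=0$, induction also gives

$$\kappa_n(B_n)\le\eta|B_n|.\tag{A3}$$

Put

$$f_n(\Gamma)=\min_{\Gamma'\supset\Gamma\cup B_n}\kappa_n(\Gamma')-\kappa_n(B_n).$$

This function is increasing and depends only on $\Gamma\setminus B_n$. It vanishes for $\Gamma\subset B_n$ and lies in $[\eta,b]$ otherwise. Submodularity and (A2) make it subadditive under unions. We also have

$$f_{n+1}(\operatorname{supp}v)\le f_n(\operatorname{supp}v)-\eta\qquad(v\in F_n\setminus\mathbb R^{B_n}).\tag{A4}$$

To see this, let $\Gamma'$ attain $f_n(\operatorname{supp}v)$. Then $r_n(\Gamma')\ge1$, so $\kappa_{n+1}(\Gamma')\le\kappa_n(\Gamma')-\eta$. For $\Gamma\supset B_n$ we have $r_n(\Gamma)\le|\Gamma\setminus B_n|$, so (A2) gives $\kappa_{n+1}(\Gamma)\ge\kappa_n(B_n)$. Therefore

$$\begin{aligned}\kappa_{n+1}(\Gamma'\cup B_{n+1})-\kappa_{n+1}(B_{n+1})&\le\kappa_{n+1}(\Gamma')-\kappa_{n+1}(\Gamma'\cap B_{n+1})\\&\le\kappa_n(\Gamma')-\eta-\kappa_n(B_n),\end{aligned}$$

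which proves (A4).

**Rotations.** At $n=0$, (A1) holds with $U_0=1$, because $f_0(\{j\})=1$. Assume it at step $n$. Write $X\in\mathcal A$ if $\|X_v\|\lesssim W^{-f_n(\operatorname{supp}v)}$ for all $v$. This class is closed under products, by subadditivity and monotonicity. It contains every operator of norm $\lesssim W^{-b}$.

Put $Y^{\rm out}=\sum_{v\notin F_n}Y_v$. Suppose that

$$Y\in\lambda_n\mathcal A,\qquad\|Y\|\lesssim\lambda_nW^{-\eta},\qquad\|Y^{\rm out}\|\lesssim\lambda_nW^{-q\eta}.$$

This holds for $Y=Y_n$ with $q=1$. Solve $[A,D_n]=-Y^{\rm out}$ between each pair of labels. All denominators exceed $\lambda_n$, so $A$ is anti-Hermitian, $A\in\mathcal A$, and $\|A\|\lesssim W^{-q\eta}$. Conjugating $D_n+Y$ by $e^A$ replaces $Y$ with

$$Y-Y^{\rm out}+\sum_{l\ge1}\operatorname{ad}_A^l\left(\frac Y{l!}-\frac{Y^{\rm out}}{(l+1)!}\right).$$

This operator satisfies the same three conditions with $q+1$ in place of $q$. Indeed, the terms with $l\le n_*$ lie in $\lambda_n\mathcal A$, and the rest have total norm $\lesssim\lambda_nW^{-b}$.

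After $n_*$ rounds, $\|Y^{\rm out}\|\lesssim\lambda_{n+1}W^{-b}$. Add the components with $\operatorname{supp}v\subset B_{n+1}$ to $D_n$ to form $D_{n+1}$. The remaining components satisfy (A1) at step $n+1$. For $v\in F_n$ this follows from (A4), and for $v\notin F_n$ from $f_{n+1}\le b$.

Suppose we stop with $|B_n|<b$. Different blocks of $D_n$ then have spectra more than $\lambda_n$ apart, while $\|Y_n\|\lesssim\lambda_nW^{-\eta}$. The corresponding spectral projections of $H$ are within $O(W^{-\eta})$ of the label projections. Every $N_j$ with $j\notin B_n$ is therefore within $O(W^{-\eta})$ of a conserved operator, as required.

**Volume.** Only boundedly many histories $(B_i,F_i)_{i\le n}$ are possible. Fix one, and let $\Omega_n$ be the set of $z$ producing it. We claim that $\Omega_n$ is covered by

$$\lesssim\prod_{i=1}^nW^{\eta(b-\rho_i)}\tag{A5}$$

cubes of side $\lambda_n$. This is clear for $n=0$.

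Take a cube of side $\lambda_{n-1}$ from the preceding cover. Cut it into $\lesssim W^{\eta|B_n|}$ slabs in which the coordinates in $B_n$ vary by at most $\lambda_n$. Let $z,z'\in\Omega_n$ lie in one slab.

Let $\varphi$ be a unit eigenvector of $D_n(z')$ with label $\nu$ and eigenvalue $e$. Then $\psi=U_n(z')\varphi$ satisfies $\|(H(z')-e)\psi\|\lesssim\lambda_n$ and $\|\psi-\varphi\|\lesssim W^{-\eta}$. Since $\lambda_{n-1}W^{-\eta}=\lambda_n$,

$$\big\|\big(H(z)-e+(z'-z)\cdot\nu\big)\psi\big\|\lesssim\lambda_n,$$

where the scalar product runs over $j\notin B_n$. The part of $U_n(z)^\dagger\psi$ with label $\nu$ has norm at least $1/2$. Hence block $\nu$ of $D_n(z)$ has an eigenvalue within $O(\lambda_n)$ of $e-(z'-z)\cdot\nu$.

Keep $z$ fixed. If $\nu,\nu'$ are resonant at $z'$, then $(z'-z)\cdot(\nu-\nu')$ lies within $O(\lambda_n)$ of one of $d^2$ fixed numbers. There are $\rho_n$ such constraints with linearly independent integer vectors, drawn from a finite list. The admissible $z'$ in the slab are thus covered by $\lesssim W^{\eta(b-|B_n|-\rho_n)}$ cubes of side $\lambda_n$. This proves (A5), and so

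$$\operatorname{vol}\Omega_n\lesssim W^{\,b-\eta\sum_{i=1}^n\rho_i}.$$

The construction can fail in two ways. If it has not stopped by step $n_*$, all $\rho_i\ge1$ and the volume is $\lesssim1$. If $|B_{n+1}|=b$, then (A3) gives $b-\eta\sum_{i=0}^n\rho_i\le\eta b$. Since $\rho_0\le b$, the volume is $\lesssim W^{2b\eta}$. ∎

## Appendix B: Clusters with a uniform number distribution

We prove Lemma 2. For $k=1$, take equal fields. For $2\le m\le k$, define configurations on $2m$ sites by

$$\xi_1=1^{m-2}\,0110\,0^{m-2},\qquad\xi_j=1^{m-j}0^j1^j0^{m-j}\quad(j\ne1).$$

Let $G$ be the $m$-particle Hamiltonian on these sites, and put $G'=G-n_{\rm first}+n_{\rm last}$. By induction on $m$, we find a sequence of fields with the following properties.

- **(i)** $G$ has simple eigenvalues $E_0,\dots,E_m$ with $E_i-E_m\to0$. Their eigenvectors converge to an orthonormal basis $\psi_i$ of the span of the $\xi_j$. Moreover, $|\langle\psi_i|\xi_1\rangle|^2=1/(k+1)$ for $i<m$, and $\langle\psi_m|\xi_m\rangle\ne0$.
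- **(ii)** $G'$ has a simple eigenvalue $E'$ whose eigenvector converges to $\xi_m$.
- **(iii)** All finite accumulation points of $\operatorname{spec}G-E_m$ are at most $0$. Those of $(\operatorname{spec}G'\setminus\{E'\})-E'$ are at most $-1$.

At $m=k$, normalization gives $|\langle\psi_k|\xi_1\rangle|^2=1/(k+1)$ as well, so (i) is the lemma.

**The case $m=2$.** Take fields $(-\frac12+x,\;K+\frac12+y,\;0,\;K)$ with $x,y=O(1/K)$ and $K\to\infty$. The states $1100$, $0110$ and $0011$ have diagonal energy $K+\frac14+O(1/K)$. The state $1001$ lies lower by $1+O(1/K)$. These four states are connected only through $1010$ and $0101$, which lie at energy distances of about $-K$ and $K$.

The parameters $x,y$ tune the two diagonal differences freely. By second-order perturbation theory, we can make $4K$ times the effective Hamiltonian on $\xi_0,\xi_1,\xi_2$ converge, after a shift, to

$$\begin{pmatrix}a&1&0\\1&0&-1\\0&-1&-a\end{pmatrix},\qquad a=\sqrt{k-1}.$$

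The eigenvalues $\pm\sqrt{k+1}$ each have weight $1/(k+1)$ on $\xi_1$. The remaining eigenvector is $\psi_2\propto(1,-a,1)$.

In $G'$, the states $0110$, $1100$ and $1001$ lie below $0011$ by $1$, $2$ and $2$ in the limit. This proves (i)–(iii).

**From $m$ to $m+1\le k$.** Fix a late member of the sequence. Add a site on the left with field $K+\Delta$ and a site on the right with field $K$. Shift the two old end fields so that the inner Hamiltonian is $G$ when the new sites have occupations $(1,0)$. It is then $G'$ when they have occupations $(0,1)$.

For large $K$, a convergent Schrieffer–Wolff transformation [13], equal to $1+O(1/K)$, makes the total occupation of the new sites conserved. Its effective Hamiltonian at order $K^{1-q}$ consists of nested commutators of $q$ local terms. A term that acts on both new sites must therefore contain all $2m+1$ bonds. When the new sites hold one particle, the effective Hamiltonian minus $K$ is

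$$\begin{pmatrix}G+\Delta+O(K^{-1})&K^{-2m}\big(\mathcal T^\dagger+O(K^{-1})\big)\\K^{-2m}\big(\mathcal T+O(K^{-1})\big)&G'+O(K^{-1})\end{pmatrix}.$$

Each term of $\mathcal T$ uses every bond exactly once, so $\mathcal T$ does not depend on the fields.

For $j<m$, we have $\langle\xi_m|\mathcal T|\xi_j\rangle=0$, since this transition needs at least two hops across the central bond. For $j=m$, every bond must carry one hop. The matrix element then equals its free-fermion value, $\pm2^{-2m-1}$. By (i) and (ii), $\mathcal T$ has a nonzero matrix element between the eigenvectors belonging to $E_m$ and $E'$.

Near $\Delta=E'-E_m$, these two levels thus form an avoided crossing of width of order $K^{-2m}$. Their distance from all other levels stays bounded below as $K\to\infty$. Tuning $\Delta$ on the scale of the width produces any mixing angle in $(0,\pi/2)$. We choose the limiting eigenvectors

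$$\sin\vartheta\,\psi_m+\cos\vartheta\,\xi_{m+1},\qquad\cos\vartheta\,\psi_m-\sin\vartheta\,\xi_{m+1},\qquad\sin^2\vartheta=\frac1{k+1-m},$$

where old vectors are extended by the occupations $(1,0)$. The first has weight $1/(k+1)$ on $\xi_1$, and the second overlaps $\xi_{m+1}$. For $i<m$, the level $E_i+\Delta$ is close to $E'$ but different from it. By (iii) it avoids $\operatorname{spec}G'$, so it stays simple and its eigenvector persists. This gives (i).

Up to levels that escape to infinity, the new relative spectra in (iii) are

$$(\operatorname{spec}G-E_m)\cup(\operatorname{spec}G'-E')\quad\text{and}\quad(\operatorname{spec}G-E_m-2)\cup(\operatorname{spec}G'-E').$$

This gives (ii) and (iii), provided $K$ grows fast enough along the sequence.

Finally, let $k\ge3$. Add a slowly vanishing number to the middle entry of the $3\times3$ matrix. Its middle level then shifts more than the outer two, so the three levels are not equally spaced. Each later step splits one level by an arbitrarily small nonzero amount and changes the other spacings arbitrarily little. The sums $E_i+E_j$ therefore stay distinct. ∎

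## Appendix C: Reduction to a finite window

We prove Lemma 3. Let $H_\partial$ be the two bonds joining $w$ to the rest of the chain.

**Polynomial times.** This part uses finite-order perturbation theory as in Ref. [9]. Fix an integer $q\ge6\gamma+2$. Call an interval $I$ of $6q$ sites a *barrier* if $|\sum_{x\in I}m_xh_x|\ge W^{1/2}$ for all nonzero $m\in\{0,\pm1\}^I$. This fails with probability at most $3^{6q}W^{-1/2}$.

Choose $R$ so that the interior of $w$ contains $4k$ disjoint intervals of this length on each side of $[-k,k]$. With probability $1-O(W^{-2k})$, there is a barrier on each side.

On a barrier, remove the off-diagonal terms up to order $q$ in the exchange. The generator $A=\sum_{r\le q}A_r$ is supported in $I$. Each $A_r$ has norm $O(W^{-r/2})$ and is a sum of terms on at most $r+1$ consecutive sites.

Up to an error $O(W^{-q/2})$, conjugation by $e^A$ turns the Hamiltonian inside $I$ into diagonal terms on at most $q+1$ consecutive sites. It spreads each of the two adjacent bonds over at most $q$ sites of $I$. Assign the diagonal terms meeting the left half of $I$ to the left, and the others to the right. Then

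$$e^AHe^{-A}=H_-+H_++O(W^{-q/2}),\qquad[H_-,H_+]=0,$$

because the supports of $H_\pm$ overlap only where both are diagonal.

An operator that starts on one side of $I$ therefore stays, up to a relative error $O(|t|W^{-q/2})$, on that side or in $I$. Apply this to $v=H-u_jHu_j^\dagger$, which is supported on bond $j$. We get $\|[H_\partial,v(t)]\|=O(|t|W^{-q/2})$. Duhamel's formula gives $\|v(t)-v^w(t)\|=O(t^2W^{-q/2})$.

Since $\partial_tu_j(t)=iv(t)u_j(t)$, and likewise in the window,

$$\|u_j(t)-u_j^w(t)\|=O(|t|^3W^{-q/2}).$$

This proves (i).

**Infinite time.** By (H1), $H$ and $H_w$ have simple spectra almost surely. Thus $\tau_x$ commutes with $N$, and

$$\Phi=\prod_x\mathcal E_x,\qquad\mathcal E_xY=\tfrac12(Y+\tau_xY\tau_x).$$

The $\mathcal E_x$ are commuting contractions, and $\|Y-\mathcal E_xY\|=\frac12\|[\tau_x,Y]\|$. Averaging over rotations $e^{i\theta N}$, we may assume that each $O_{x,I}$ commutes with $N$.

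Call an interval *long* if it meets $[-R,R]$ and has length $\ell\ge R/2$. There are at most $5\ell$ such intervals of length $\ell$. By (H1), (H2) and a union bound, the following hold with probability at least $1-W^{-c_1R^\alpha}$, for a suitable $c_1\le c/12$:

- Every long interval has fewer than half of its sites in $\mathcal R$.
- The level spacing of $H_w$ is $g\ge W^{-cR/12}$.

On this event, for large $W$,

$$\sum_{I\text{ long}}\sum_{x\in I}|I|\,\|O_{x,I}\|\le\sum_{\ell\ge R/2}5C\ell^3W^{-c(\ell/2-1)}\le\delta,\qquad\delta:=W^{-cR/6}.\tag{C1}$$

Only terms that straddle bond $j$ fail to commute with $N_j$, and $\|[O_{x,I},N_j]\|\le|I|\,\|O_{x,I}\|$. Hence

$$\sum_{|x|>R}\|[\tau_x,N_j]\|\le\delta,\qquad\sum_{|x|\le R}\|[\tau_x,N_j]\|=O(R^2).$$

This proves $\|N_0-\Phi N_0\|\le CR^2$. With $\mathcal P=\prod_{|x|\le R}\mathcal E_x$, it also gives $\Phi u_j=\mathcal Pu_j+O(\delta)$.

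By (C1), the $\tau_x$ with $|x|\le R$ can be replaced by operators supported in $w^\circ=[-3R/2,3R/2]$, with total error $\delta$. Since $u_j$ is a product of single-site unitaries, $u_j^\dagger\Phi u_j$ is also within $O(\delta)$ of an operator supported in $w^\circ$.

Now suppose that $Y=uy$ commutes with $H$, where $u$ is $1$ or $u_j$, and $y$ is within $O(\delta)$ of an operator supported in $w^\circ$. We claim that

$$\|Y-\Phi_wY\|=O(\delta'),\qquad\delta'=\delta(1+1/g).\tag{C2}$$

Let $\mathsf E$ be the normalized partial trace over the complement of $w$, so that $\|y-\mathsf Ey\|=O(\delta)$. Conservation of $Y$ reads

$$[H,y]+(u^\dagger Hu-H)y=0,$$

and $u^\dagger Hu-H$ is supported inside $w$. Apply $\mathsf E$. Commutators with terms outside $w$ vanish, and $\|[H_\partial,y]\|=O(\delta)$. Thus $Y'=u\,\mathsf Ey$ satisfies $\|[H_w,Y']\|=O(\delta)$.

The map $\Phi_w$ is a time average against a kernel of integral one whose Fourier transform is smooth and supported in $(-g,g)$. Its first absolute moment can be taken to be $O(1/g)$. Hence $\|Y'-\Phi_wY'\|=O(\delta/g)$, which proves (C2).

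Apply (C2) to $Y=\tau_x$ with $|x|\le R$. Then $\tau_x$ is within $O(\delta')$ of $d_x=\Phi_w\mathsf E\tau_x$, which is a function of $H_w$ with $d_x^2=1+O(\delta')$. For any $X$,

$$\Phi_w(d_xXd_x)=d_x^2\,\Phi_wX.$$

It follows that $\Phi_w\mathcal Pu_j=\Phi_wu_j+O(R\delta')$. Applying (C2) also to $Y=\Phi u_j$, we obtain

$$\Phi u_j=\Phi_w\Phi u_j+O(\delta')=\Phi_w\mathcal Pu_j+O(\delta')=\Phi_wu_j+O(R\delta').$$

Since $\delta'\le2W^{-cR/12}$, this proves (ii). ∎
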